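\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\def\e{\varepsilon}
\def\ka{\kappa}
\def\cR{{\bf c}_R}
\def\E{{\cal E}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\dv{\mathop{\rm div}}
\def\rot{\mathop{\rm rot}}
\begin{document}

\title{On the range of existence of the symmetric wedge mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
For every interior angle in $(0,2\pi)$, an isotropic elastic wedge is shown to carry a symmetric mode exactly when its Poisson ratio is below a critical value. This value is found for re-entrant wedges, for the right angle and for angles from $5\pi/6$ to $\pi$, and is bounded explicitly otherwise. In an obtuse wedge the mode is unique.

\section{Introduction. Statement of the problem}

The edge of an elastic wedge can guide waves that are slower than the Rayleigh wave. They are either antisymmetric or symmetric with respect to the bisector plane. For the Poisson ratio $\frac14$, computations found one symmetric mode for angles between $125^\circ$ and $180^\circ$, see \cite{MMC} and the survey \cite{Kr}. Nearly flat wedges were treated formally in \cite{P} and elsewhere.

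The rigorous theory starts with Kamotskii \cite{K}, who located the essential spectrum and proved variationally that acute wedges carry a mode. Zavorokhin and Nazarov \cite{ZN} and Pupyrev \cite{Pu} obtained symmetric modes for certain Poisson ratios and certain angles away from $\pi$. Even and odd modes of right-angled edges were studied in \cite{PLNM}. Finally, A.~Nazarov, S.~Nazarov and Zavorokhin \cite{NNZ} proved by matched asymptotic expansions that a symmetric mode exists for every Poisson ratio if the angle lies in some unspecified left neighborhood of $\pi$. We know of no earlier theorem on the absence or the uniqueness of this mode.

Here we treat all angles and all Poisson ratios $\sigma=\frac{\lambda}{2(\lambda+\mu)}\in(-1,\frac12)$ at once.

\smallskip

Let $\Omega$ be a plane sector of angle $\theta\in(0,2\pi)$, and put $\beta=\theta/2$, $p=\pi/\theta$. A wave $u(x_1,x_2)e^{i(kx_3-\omega t)}$ in the wedge $\Omega\times\mathbb R$ of unit density satisfies
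\begin{equation}\label{pr}
-\mu\Delta u-(\lambda+\mu)\,{\rm grad}\dv u=\omega^2u\quad\mbox{in }\Omega,\qquad
\sigma_{j\ell}[u]{\bf n}_\ell=0\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\partial_3=ik$, $\sigma_{j\ell}[u]$ is the stress tensor and $\bf n$ is the outward normal. Let ${\bf c}_t$, ${\bf c}_l$, $\cR$ be the transverse, longitudinal and Rayleigh velocities. By a {\it symmetric mode} we mean a nonzero solution $u\in (H^1(\Omega))^3$ that is invariant under reflection in the bisector plane and has velocity ${\bf c}_w=\omega/k<\cR$.

The material and the angle enter our criteria through
\begin{gather*}
m(\sigma)=1-\frac{s^2}{1-s},\qquad s=1-\frac{\cR^2}{2{\bf c}_t^2},\\
z(\theta)=1-I\tan\beta,\qquad I=\int_0^\infty\Big(\coth\beta\nu\,\tanh\frac{\pi\nu}2-1\Big)d\nu .
\end{gather*}
Both functions increase, and $m(0)=z(\frac\pi2)=0$. Our main result is as follows.

\begin{Theorem}\label{main}
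For every $\theta\in(0,2\pi)$ there is $\sigma_*(\theta)\in[-1,\frac12]$ such that a symmetric mode exists if and only if $\sigma<\sigma_*(\theta)$. Moreover:
\begin{enumerate}
\item For $\theta\ge\pi$ there are no symmetric modes, that is, $\sigma_*=-1$.
\item For $\theta<\pi$ a symmetric mode exists if $m(\sigma)<z(\theta)$, and also if $\sigma\le-\frac23$. In particular, $\sigma_*>0$ on $(\frac\pi2,\pi)$, $\sigma_*>\frac14$ on $[\frac{2\pi}3,\pi)$, and $\sigma_*=\frac12$ on $[\frac{5\pi}6,\pi)$.
\item For $\frac\pi2\le\theta<\pi$ there is at most one symmetric mode, up to a factor. There is none if $m(\sigma)\ge\frac52z(\theta)$.
\item $\sigma_*(\frac\pi2)=0$, and $\sigma_*\le0$ for $\theta<\frac\pi2$.
\end{enumerate}
\end{Theorem}

Thus the mode exists for {\it all} obtuse angles if and only if $\sigma\le0$. For $\sigma=0$ it exists precisely when $\frac\pi2<\theta<\pi$. For $\sigma=\frac14$ it exists already at $120^\circ$, below the numerical range quoted above.

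\begin{Theorem}\label{asy}
Let $\theta=\pi-2\alpha$ and $\e=\tan\alpha\to+0$. Then
$$
{\bf c}_w^2=\cR^2\big(1-\vartheta\e^2+O(\e^3)\big),\qquad
\vartheta=\frac{(2s-1)^3s^4(1+s)^2}{(1-s)^2(4s^3-s^2-2s+1)^2}.
$$
\end{Theorem}

The remainder in \cite{NNZ} is $O(\e^{5/2})$. The coefficient given there needs a correction, see Remark \ref{corr}.

We keep the variational viewpoint of \cite{K} and combine it with two classical tools: the decoupling of elastic potentials under sliding boundary conditions \cite{Kos}, and the Kontorovich--Lebedev transform \cite{Le}. Section \ref{red} reduces the problem to a quadratic form of one scalar function on a face. Section \ref{diag} splits this form exactly into a positive part and two terms with elementary weights. Section \ref{aux} collects estimates. Sections \ref{conv} and \ref{reent} prove Theorem \ref{main}, and Section \ref{flat} proves Theorem \ref{asy}.

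\medskip

By scaling we set $\mu=k=1$. For $0<\omega\le\cR$ we write
$$
a^2=1-\omega^2/{\bf c}_l^2,\qquad b^2=1-\omega^2,\qquad s=1-\omega^2/2,\qquad 0<b<a<1.
$$
From Section \ref{aux} through Section \ref{reent} we take $\omega=\cR$. Then the Rayleigh equation $s^2=ab$ gives
$$
\frac{1-2\sigma}{2-2\sigma}=\frac{s^3+s^2+s-1}{2(2s-1)},\qquad
\frac ba=\frac{2s-1}{s^2},\qquad s-\frac ba=m\Big(1-\frac ba\Big).
$$
Hence $s$ decreases with $\sigma$, and
\begin{equation}\label{par}
0.5436<s<0.763,\quad -1.46<m<0.353,\quad
a^2+s^2=1+\frac{m^2(1-s)^2}{2s-1}\ge1+0.106\,m^2 .
\end{equation}
The values $\sigma=\frac14,\,0,\,-\frac27$ correspond to $s=\frac1{\sqrt3},\,\frac{\sqrt5-1}2,\,\frac23$ and $m=0.2113\ldots,\,0,\,-\frac13$. If $\sigma\ge-\frac23$, then $s<\frac34$.

\section{Reduction to a face of the wedge}\label{red}

Let $\Sigma=\{r>0,\ 0<\phi<\beta\}$ be one half of the sector. Its sides are the free face $\Gamma=\{\phi=0\}$ and the bisector $\Gamma'$. Write $u=(v_1,v_2,iw)$. Symmetric solutions of (\ref{pr}) correspond to the form
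$$
Q_\omega[u]=\int_\Sigma\lambda(\dv v-w)^2+\tfrac12|\nabla v+\nabla v^{\top}|^2+2w^2+|\nabla w+v|^2-\omega^2(|v|^2+w^2)
$$
on real fields $(v,w)\in (H^1(\Sigma))^3$ with $v\cdot{\bf n}=0$ on $\Gamma'$.

For $\theta<\pi$ the essential spectrum of (\ref{pr}) is $[\cR^2,\infty)$, see \cite{K} and \cite[Sec. 2]{NNZ}. So the number of symmetric eigenvalues below $\omega^2\le\cR^2$ is the index of $Q_\omega$, that is, the maximal dimension of a subspace on which $Q_\omega$ is negative. For any $\theta$, the inequality $Q_{\cR}\ge0$ excludes symmetric modes.

For $g\in C_0^\infty(\mathbb R_+)$ and $\ka>0$, let $\Phi,\Psi\in H^1(\Sigma)$ solve the equation $(\Delta-\ka^2)(\cdot)=0$ with
$$
\partial_{\bf n}\Phi|_\Gamma=g,\quad\partial_{\bf n}\Phi|_{\Gamma'}=0;\qquad\Psi|_\Gamma=g,\quad\Psi|_{\Gamma'}=0 .
$$
Put $N_\ka[g]=\int_\Gamma g\Phi$ and $\Lambda_\ka[g]=\int_\Gamma g\,\partial_{\bf n}\Psi$. The sector $\Sigma$ is convex for every $\theta<2\pi$, so $\Phi,\Psi\in H^2(\Sigma)$, see \cite{Gr}.

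\begin{Theorem}\label{face}
The index of $Q_\omega$ equals the index of the following form on real $f\in C_0^\infty(\mathbb R_+)$:
\begin{equation}\label{q0}
\mathfrak q_\omega[f]=b^{-2}N_b[b^2f-f'']-\omega^2b^{-2}\Lambda_b[f']-N_a[sf-f''].
\end{equation}
\end{Theorem}

\noindent{\bf Proof.} Smooth fields vanishing near the vertex and near infinity are dense in the domain of $Q_\omega$. They are also dense in the subspace where $v\cdot{\bf n}=0$ on both sides. (Truncate $|v|$ and $|w|$, then use a logarithmic cutoff.) On this subspace, integration by parts gives
$$
Q_\omega[u]=\|\nabla u\|^2+b^2\|u\|^2+(\lambda+1)\|\dv v-w\|^2\ge0 .
$$
It therefore suffices to show that the minimum of $Q_\omega$ under the constraint $v\cdot{\bf n}|_\Gamma=f$ is $4\omega^{-2}\mathfrak q_\omega[f]$.

Take $v=\nabla(\Phi+X)+\nabla^\perp\Psi$ and $w=\Phi+b^2X$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Here $\Delta\Phi=a^2\Phi$, $\Delta X=b^2X$, $\Delta\Psi=b^2\Psi$. The boundary conditions are $\partial_{\bf n}\Phi=\partial_{\bf n}X=\Psi=0$ on $\Gamma'$ and
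$$
\partial_{\bf n}\Phi=-\frac{2(sf-f'')}{\omega^2},\qquad
\partial_{\bf n}X=\frac{2(b^2f-f'')}{\omega^2b^2},\qquad\Psi=-\frac{2f'}{b^2}\qquad\mbox{on }\Gamma .
$$
This field lies in $H^1$ and solves the Lam\'e system. On $\Gamma$ we have $-v_2=f$, $\partial_2w+v_2=0$ and $\sigma_{12}=2\partial_1v_2-b^2\Psi=0$. On $\Gamma'$ the normal displacement and the tangential tractions vanish. So the field is the minimizer, and its energy is $\int_\Gamma\sigma_{22}f$, where
$$
\sigma_{22}=2(s-\partial_1^2)\Phi+2(b^2-\partial_1^2)X+2\partial_1\partial_2\Psi .
$$
Integration by parts along $\Gamma$ gives (\ref{q0}).\hfill$\square$

\section{Diagonalization of the form}\label{diag}

\subsection{The Kontorovich--Lebedev transform}

Let $\widetilde g(\nu)=\int_0^\infty g(r)K_{i\nu}(\ka r)\,dr$. This function is even and entire. In horizontal strips it is $O(|\nu|^{-j}e^{-\pi|\nu|/2})$ for every $j$. For an odd function $n(\nu)$ put
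$$
[n;g]_\ka=\frac1{\pi^2}\int_{\mathbb R}n(\nu)\,\widetilde g(\nu)^2\sinh\pi\nu\,d\nu .
$$
Separation of variables \cite[Ch. 6]{Le} gives $N_\ka[g]=[c;g]_\ka$ and $\Lambda_\ka[g]=[\nu^2c;g/r]_\ka$, where $c=\coth\beta\nu$.

Write $n_\pm(\nu)=n(\nu\pm i)$, ${\cal C}n=\frac12(n_++n_-)$ and ${\cal S}n=\frac1{2i}(n_--n_+)$. Then
$$
c_1:={\cal C}c=\frac{\sinh\theta\nu}{\cosh\theta\nu-\cos\theta},\qquad
{\cal S}c=\frac{\sin\theta}{\cosh\theta\nu-\cos\theta}.
$$
Suppose that $n(\nu)\sinh\pi\nu$ is holomorphic for $|\Im\nu|\le1$. Shifting the contour gives
\begin{equation}\label{shift}
\int_{\mathbb R}n\,G_\pm\sinh\pi\nu\,d\nu=-\int_{\mathbb R}n_\mp G\sinh\pi\nu\,d\nu
\end{equation}
for the products $G$ of transforms used below. This applies to $n=c$ if $\theta<2\pi$, and to $n=c_1$ if $\theta<\pi$.

The recurrences for the Macdonald functions read
$$
\widetilde{g'}=\frac\ka2(\widetilde g_++\widetilde g_-),\qquad
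\nu\,\widetilde{g/r}=\frac\ka{2i}(\widetilde g_--\widetilde g_+),\qquad
(\ka\partial_\ka+1\mp i\nu)\widetilde g_\pm=-\ka\,\widetilde{rg}.
$$
With $G=\partial_\ka(\ka\widetilde g^{\,2})$ they imply
\begin{align*}
(\widetilde{g'})^2-\nu^2(\widetilde{g/r})^2&=\ka^2{\cal C}(\widetilde g^{\,2}),\\
(\widetilde{g'})^2&=\tfrac12\ka^2\big({\cal C}(\widetilde g^{\,2})+\widetilde g_+\widetilde g_-\big),\\
\widetilde g\,\widetilde{g''}&=\tfrac12\ka^2\big(\widetilde g^{\,2}+{\cal C}(\widetilde g_+\widetilde g_-)\big),\\
-\ka^{-1}\partial_\ka(\widetilde{g'})^2&=-{\cal C}G+{\cal S}(\nu\widetilde g^{\,2}).
\end{align*}
Now (\ref{shift}) yields
\begin{align}
\Lambda_\ka[g]&=N_\ka[g']+\ka^2[c_1;g]_\ka,\label{i1}\\
N_\ka(g,g'')+[c_1;g']_\ka&=\tfrac12\ka^2[c-{\cal C}c_1;g]_\ka\qquad(\theta<\pi),\label{i2}\\
-\ka^{-1}\partial_\ka[n;g']_\ka&=\partial_\ka\big(\ka[{\cal C}n;g]_\ka\big)+[\nu{\cal S}n;g]_\ka ,\label{i3}
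\end{align}
where $N_\ka(\cdot,\cdot)$ is the bilinear form of $N_\ka$.

We introduce
$$
L_\ka=[c_1;f']_\ka,\qquad T^0_\ka=-\ka^{-1}\partial_\ka N_\ka[f''],\qquad T^1_\ka=-\ka^{-1}\partial_\ka L_\ka .
$$
Formula (\ref{i3}) with $n=c$ and $g=f'$ says that
\begin{equation}\label{H}
H_\ka:=T^0_\ka+\ka^2T^1_\ka=[c_1+\nu{\cal S}c;f']_\ka .
\end{equation}

The forms $T^0_\ka$ and $T^1_\ka$ are nonnegative and nonincreasing in $\ka$. Indeed, by the spectral theorem $N_\ka[g]=\int(t+\ka^2)^{-1}d\varsigma(t)$ with a positive measure $\varsigma$ on $[0,\infty)$. The same holds for $[c_1;g]_\ka$, because
$$
[c_1;g]_\ka=\max\Big\{2\int_\Gamma gV_1-\|\nabla V\|^2-\ka^2\|V\|^2:\ V\in (H^1(\Sigma))^2,\ V\cdot{\bf n}|_{\partial\Sigma}=0\Big\}.
$$
To see this, note that the maximizer is $V=\ka^{-2}(\nabla\Phi+\nabla^\perp\Psi)$, with Neumann data $g'$ for $\Phi$ and Dirichlet data $g$ for $\Psi$, and use (\ref{i1}).

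\subsection{The main identity}

Put $\psi_\ka(\nu)=\frac{2\ka}\pi\cosh\frac{\pi\nu}2\,\widetilde f(\nu)$ and
$$
w_F=\frac{\nu\tanh\frac{\pi\nu}2\,\sin\theta\cos\theta}{2(\sinh^2\beta\nu+\sin^2\theta)},\qquad
w_M=\frac{\tanh\frac{\pi\nu}2\,\coth\beta\nu\,\sin^2\theta}{2(\sinh^2\beta\nu+\sin^2\theta)} .
$$
From now on, integrals without limits are taken over $(0,\infty)$. For $\theta>\pi$ let $\eta=2-2p\in(0,1)$ and $t=p\tan\frac{\pi\eta}2$. For $\theta\le\pi$ let $\eta=t=0$. Define
$$
\F_\ka=\int w_F\psi_\ka^2\,d\nu+\eta t\,\psi_\ka(i\eta)^2,\qquad
\M_\ka=\int w_M\psi_\ka^2\,d\nu-t\,\psi_\ka(i\eta)^2 .
$$

\begin{Theorem}\label{ident}
For all $\theta\in(0,2\pi)$,
\begin{equation}\label{id}
\mathfrak q_\omega=\int_b^a\Big(\ka T^0_\ka+(2s\ka-b)T^1_\ka+\frac b{\ka^2}\F_\ka\Big)d\ka+\Big(s-\frac ba\Big)\M_a+(ab-s^2)N_a[f].
\end{equation}
\end{Theorem}

\noindent{\bf Proof.} Let $\theta<\pi$. We have $[n;f]_\ka=\ka^{-2}\int n\tanh\frac{\pi\nu}2\,\psi_\ka^2\,d\nu$. Therefore
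$$
\F_\ka=\ka^2[\nu{\cal S}c_1;f]_\ka,\qquad\M_\ka=\ka^2[c-{\cal C}c_1;f]_\ka .
$$
Inserting (\ref{i1}) and (\ref{i2}) into (\ref{q0}), we get
$$
\mathfrak q_\omega=\big(N_b[f'']+2sL_b+b^2N_b[f]-\M_b\big)-\big(N_a[f'']+2sL_a+s^2N_a[f]-s\M_a\big).
$$
By (\ref{i3}) with $n=c_1$,
$$
\partial_\ka\big(\ka N_\ka[f]-\ka^{-1}\M_\ka\big)=T^1_\ka-\ka^{-2}\F_\ka .
$$
Integrating this over $(b,a)$ and substituting gives (\ref{id}).

All terms of (\ref{id}) other than $\F$ and $\M$ are real-analytic in $\theta\in(0,2\pi)$. Write $\F$ and $\M$ as halves of integrals over $\mathbb R$, with
\begin{equation}\label{J}
4w_M=2J(\nu)-J(\nu+2i)-J(\nu-2i),\qquad4iw_F=\nu\big(J(\nu-2i)-J(\nu+2i)\big),
\end{equation}
where $J=c\tanh\frac{\pi\nu}2-1$. As $\theta$ increases through $\pi$, the simple pole of $c(\nu\pm2i)$ at $\pm i(2p-2)$, with residue $1/\beta$, crosses the real axis. No other pole does so while $\theta<2\pi$. The residues give exactly the terms containing $t$, so (\ref{id}) continues to $\theta>\pi$. The case $\theta=\pi$ follows by continuity, since $\int(w_M+|w_F|)\to0$.\hfill$\square$

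\subsection{The weights and the function $z$}

Let $\theta<\pi$. The only poles of $J$ in $|\Im\nu|\le2$ are $\pm i$, with residues $\mp\frac{2i}\pi\cot\beta$. For a polynomial $P$ this gives
$$
\int_{\mathbb R}J(\nu\pm2i)P(\nu)\,d\nu=\int_{\mathbb R}J(\nu)P(\nu\mp2i)\,d\nu-4P(\mp i)\cot\beta .
$$
Combining this with (\ref{J}) and continuing in $\theta$ as above, we obtain for $\theta\ne\pi$
\begin{equation}\label{mass}
\begin{gathered}
\int w_M=t+\cot\beta,\qquad\int w_F+\eta t=-z\cot\beta,\\
\int w_M(\nu^2+\eta^2)=(1+\eta^2-2z)\cot\beta .
\end{gathered}
\end{equation}
We abbreviate $\mu_M=\int w_M$ and $\mu_F=\int|w_F|$.

Next,
$$
1-z=\int\frac{h(|\frac\pi2-\beta|)}{h(\beta)}\,\frac{d\nu}{\cosh\frac{\pi\nu}2},\qquad h(x)=\frac{\sinh\nu x}{\sin x}.
$$
The function $\log h$ is increasing and convex on $(0,\pi)$. Hence $z$ is strictly increasing on $(0,2\pi)$, and $z(\pi)=\frac12$.

For rational $p$ the integral $I$ is elementary. If $p=j_1/j_2$ in lowest terms and $j_2$ is odd, residues give
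$$
I=\frac{2j_1}{j_2^2}\sum_{j=1}^{j_2-1}j\tan\pi jp-\frac1{j_1}\sum_{j=1}^{j_1}(2j-1)\cot\frac{\pi(2j-1)}{2p}.
$$
For $p=\frac32$ the substitution $x=\tanh\frac{\pi\nu}6$ gives $I=\frac4{3\sqrt3}-\frac1\pi$. To five places:
\begin{equation}\label{zt}
\begin{array}{c|ccccccc}
\theta&\pi/3&\pi/2&2\pi/3&5\pi/7&3\pi/4&7\pi/9&5\pi/6\\ \hline
z&-1/3&0&0.21800&0.26792&0.30271&0.32837&0.37642
\end{array}
\end{equation}

\section{Auxiliary estimates}\label{aux}

Let $\omega=\cR$, and let $\langle\cdot\rangle$ be the mean with respect to the probability measure $\frac{ab}{a-b}\ka^{-2}d\ka$ on $(b,a)$. By (\ref{id}) and (\ref{H}),
\begin{equation}\label{q}
q:=\frac a{a-b}\,\mathfrak q_{\cR}={\cal K}+\langle\F_\ka\rangle+m\M_a,\qquad
{\cal K}=\frac a{a-b}\int_b^a\big(\ka H_\ka+P(\ka)T^1_\ka\big)d\ka ,
\end{equation}
where $P(\ka)=(\ka-b)(1-b\ka-\ka^2)$.

Let $\widehat f(\xi)=\int f(r)\cos\xi r\,dr$ and $\xi=\ka\sinh u$. We use the classical formula
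$$
\cosh\frac{\pi\nu}2\,K_{i\nu}(x)=\int\cos(x\sinh u)\cos\nu u\,du
$$
and its analogue with $\sinh$ and sines. They give
\begin{equation}\label{psi}
\psi_\ka(\nu)=\frac2\pi\int\widehat f(\xi)\,\frac{\cos\nu u}{\cosh u}\,d\xi,\qquad
E_\ka:=\big[\tanh\tfrac{\pi\nu}2;f'\big]_\ka=\frac2\pi\int\frac{\xi^2\widehat f(\xi)^2}{\sqrt{\xi^2+\ka^2}}\,d\xi .
\end{equation}
Put $\E=\frac a{a-b}\int_b^a\ka E_\ka\,d\ka$. Its symbol is $a(a+b)\xi^2/(\sqrt{\xi^2+a^2}+\sqrt{\xi^2+b^2})$. Therefore
$$
E_\ka\le W(\ka)\,\E,\qquad W(\ka)=\frac{1+a/\ka}{a^2+s^2}.
$$
Since $\langle W\rangle=(a^2+s^2)^{-1}+(2s^2)^{-1}$, (\ref{par}) gives
\begin{equation}\label{W}
W(a)\le2,\quad\langle W\rangle\le2.7;\qquad\langle W\rangle\le2.31,\quad|m|W(a)\le2.39\quad\mbox{if }\sigma\le0 .
\end{equation}

\subsection{The positive part}

\begin{Theorem}\label{kin}
For all $\theta$ we have $H_\ka\ge E_\ka$ and $\gamma\E\le{\cal K}\le C(\theta)\E$. Here $\gamma=1$ if $\sigma\ge0$, and $\gamma=0.965$ if $\sigma<0$. For $\frac\pi2\le\theta\le\pi$ we also have $\frac78E_\ka\le L_\ka\le E_\ka$.
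\end{Theorem}

\noindent{\bf Proof.} We have
$$
\partial_\theta(c_1+\nu{\cal S}c)=-\frac{(1+\nu^2)\sinh\theta\nu\,\sin\theta}{(\cosh\theta\nu-\cos\theta)^2}.
$$
So for $\nu>0$ the multiplier in (\ref{H}) is smallest at $\theta=\pi$, where it equals $\tanh\frac{\pi\nu}2$. It is also at most $C(\theta)\tanh\frac{\pi\nu}2$. This proves the first inequality and the upper bound for $\cal K$.

Let $\sigma\ge0$. Then $(a+b)^2\le2s^2+2s\le2$, and hence
$$
\int_b^aP\,d\ka=\tfrac14(a-b)^2\big(2-(a+b)^2\big)\ge0 .
$$
The function $P$ can change sign only from plus to minus, and $T^1_\ka\ge0$ is nonincreasing. Thus $\int_b^aPT^1_\ka\,d\ka\ge0$.

Let $\sigma<0$. The negative part of $P/\ka^3=(1-b/\ka)(\ka^{-2}-b/\ka-1)$ is largest at $\ka=a$. There it equals $(\frac{2s-1}{s^3}-1)^2\le(\frac5{27})^2<0.035$. It remains to use $\ka^2T^1_\ka\le H_\ka$.

Finally, let $\theta'=\theta-\frac\pi2\in[0,\frac\pi2]$ and $R=\sinh\theta'\nu/\sinh\frac{\pi\nu}2$. Then
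$$
1-c_1\coth\frac{\pi\nu}2=\frac{\sin\theta'-R}{\cosh\theta\nu+\sin\theta'},\qquad
\frac{2\theta'}\pi\Big(1-\frac{\pi^2\nu^2}{24}\Big)\le R\le\frac{2\theta'}\pi\le\sin\theta' .
$$
The fraction lies in $[0,\frac18]$, because $\frac78\sin\theta'-\frac2\pi\theta'<0.12$ and $\cosh\theta\nu\ge1+\pi\theta'\nu^2$.\hfill$\square$

\subsection{The functionals $\psi_\ka(\nu)$}

Consider a functional $f\mapsto\frac2\pi\int\widehat fh\,d\xi$ with kernel $h$. Its norms dual to $E_\ka$ and $\E$ are weighted $L^2$-norms of $h$. We denote them by $\|\cdot\|_\ka$ and $\|\cdot\|$. Thus
$$
\|h\|_\ka^2=\frac2\pi\int h^2\coth^2u\,du,\qquad\|h\|^2\le W(\ka)\|h\|_\ka^2 .
$$
We shall often use two elementary facts:
\begin{gather}
\|h_1-h_2\|^2\le\|h_1\|^2+\|h_2\|^2\quad\mbox{if }h_1,h_2\ge0\quad(\mbox{also for }\|\cdot\|_\ka),\label{pos}\\
(A+B)^2\le A^2/\delta+B^2/(1-\delta),\qquad0<\delta<1.\label{el}
\end{gather}
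By (\ref{psi}), the kernel of $\psi_a(0)-\psi_\ka(\nu)$ is nonnegative for $\ka\le a$ and real $\nu$.

\begin{Theorem}\label{dist}
Put $\rho(\nu)=\|\psi_\ka(\nu)-\psi_\ka(0)\|_\ka^2$. For real $\nu$ and $0\le\eta<1$,
\begin{gather}
\rho\le(0.72\,\nu^2)^2,\qquad\rho\le0.28\,\nu^2,\qquad\int\frac{\rho\,d\nu}{\cosh\frac{\pi\nu}2}=\frac32-\frac4\pi<0.227,\label{d1}\\
\|\psi_\ka(i\eta)-\psi_\ka(0)\|_\ka^2\le d_\eta^2:=\frac{2\eta^4}{\pi(1-\eta^2)},\label{d2}\\
\big\langle\|\psi_\ka(i\eta)-\psi_a(i\eta)\|^2\big\rangle\le D^2\,\frac{1-\eta^2}\pi,\qquad
\big\langle\|\psi_\ka(0)-\psi_a(0)\|^2\big\rangle\le\frac{2D^2}{3\pi}.\label{d3}
\end{gather}
Here $D=1.3$, and one may take $D=0.47$ if $\sigma\le0$.
\end{Theorem}

\noindent{\bf Proof.} With $y=\pi\nu$ we have
$$
\rho=\frac2\pi\int\frac{(1-\cos\nu u)^2}{\sinh^2u}\,du=\frac1\pi\Big(\frac{y(2+\cosh y)}{\sinh y}-3\Big).
$$
The first bound in (\ref{d1}) follows from $\int u^4\sinh^{-2}u\,du=\pi^4/30$. For the second, write
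$$
(3+0.089y^2)\sinh y-y(2+\cosh y)=\sum_{j\ge1}\big(2-2j+0.178j(2j+1)\big)\frac{y^{2j+1}}{(2j+1)!}.
$$
Only the terms $j=2,3$ are negative for $y>0$. They are dominated by the terms $j=1,4,5$, as one sees separately for $y^2\le25$, $25\le y^2\le40$ and $y^2\ge40$. The integral in (\ref{d1}) follows from $\int\cos\nu u/\cosh\frac{\pi\nu}2\,d\nu=1/\cosh u$.

Expanding $(\cosh\eta u-1)^2$ in powers of $\eta$, we find that the left side of (\ref{d2}) equals
$$
\frac2\pi\sum_{j\ge2}(1-4^{1-j})\zeta(2j)\eta^{2j},
$$
and every coefficient in the sum is less than $1$.

For $h=\cosh\eta u/\cosh u$ we have $\|\ka\partial_\ka\psi_\ka(i\eta)\|_\ka^2=\frac2\pi\int h'^2du$. This equals $\frac2{3\pi}$ for $\eta=0$. In general it is at most $(1-\eta^2)/\pi$, because
$$
0\le-h'=\frac{1-\eta^2}{\cosh^2u}\int_0^u\cosh\eta x\,\cosh x\,dx\le(1-\eta^2)h .
$$
Further,
$$
\int_\ka^a\sqrt{W(x)}\,\frac{dx}x\le\sqrt{\frac8{a^2+s^2}}\,\big(\sqrt{a/\ka}-1\big).
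$$
Under $\langle\cdot\rangle$ the variable $a/\ka$ is uniform on $[1,\varpi^2]$, where $\varpi=a/s$. So the mean square of the last expression is
$$
\frac{8(\varpi-1)^2}{s^2(1+\varpi^2)}\cdot\frac{3\varpi+1}{6(\varpi+1)} .
$$
Since $\varpi<1.84$, this is at most $1.69$. If $\sigma\le0$, then $\varpi<1.273$ and $s^2(1+\varpi^2)\ge1$, so it is at most $0.22$.\hfill$\square$

\section{Convex wedges}\label{conv}

In this section $\theta<\pi$.

\subsection{Existence}\label{ex}

As is usual for weakly bound states, we test $q$ on functions tending to a constant. Let $f_j(r)=\chi(r/j)-\chi_j(r)$. Here $\chi$ is a cutoff function equal to $1$ near $0$. The $\chi_j$ are logarithmic cutoffs, equal to $1$ near $0$, supported in $[0,1/j]$ and tending to zero in $H^{1/2}(\mathbb R_+)$.

The symbol of $\E$ is at most $C\min\{\xi,\xi^2\}$, so $\E[f_j]\to0$. Also $\psi_a(0)=\frac{2a}\pi\int f_jK_0(ar)\,dr\to1$. By Theorems \ref{kin} and \ref{dist} and by (\ref{mass}),
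$$
q[f_j]\to(m-z)\cot\beta .
$$
Hence a mode exists if $m<z$.

Now let $\sigma\le-\frac23$, so that $\lambda\le-\frac47$ and $m<-\frac13$. By (\ref{zt}) the criterion just proved covers $\theta\ge\frac\pi3$. For $\theta\le\frac\pi3$ choose Cartesian coordinates $(x,y)$ with the $x$-axis along the bisector, and take
$$
v=(1,-\tfrac23y)e^{-x},\qquad w=e^{-x}.
$$
The mean of $y^2$ with weight $e^{-2x}$ is $\frac12\tan^2\beta\le\frac16$. So the Rayleigh quotient is at most
$$
\frac{\frac{64}9\lambda+\frac{44}9+\frac89\cdot\frac16}{2+\frac49\cdot\frac16}\le\frac{23}{49}<0.474<\cR^2,
$$
and again a mode exists.

\subsection{Uniqueness and absence}\label{un}

{\bf 1}$^\circ$. If $\theta\le\frac\pi2$ and $\sigma\ge0$, every term in (\ref{q}) is nonnegative. There is no mode.

\smallskip

{\bf 2}$^\circ$. Let $\theta=\frac\pi2+\theta'\ge\frac\pi2$. Then $w_F\le0$ and $\mu_F=z\cot\beta$. The quantity $\sinh^2\beta\nu+\sin^2\theta$ is at least $\sin^2\theta\cosh^2\beta\nu$, and also at least $\frac12\sin\theta\sinh\theta\nu$. Since $\sinh\theta\nu\ge e^{\theta'\nu}\sinh\frac{\pi\nu}2$, we get
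$$
w_M\le\frac{e^{-\theta'\nu}}{\cosh\frac{\pi\nu}2},\qquad|w_F|\le\frac{\theta'\nu e^{-\theta'\nu}}{\cosh\frac{\pi\nu}2}.
$$
By (\ref{d1}), it follows that
\begin{equation}\label{wb}
\int(w_M+|w_F|)\rho\le0.227,\qquad\int|w_F|\rho\le0.227/e<0.289^2,\qquad\mu_F\le1/e .
\end{equation}
Minkowski's inequality, (\ref{W}) and (\ref{d3}) give
\begin{equation}\label{RX}
\Big\langle\int|w_F|\,\|\psi_\ka(\nu)-\psi_a(0)\|^2d\nu\Big\rangle\le\big(0.475+0.6\sqrt{\mu_F}\big)^2<0.71 .
\end{equation}
So for $\sigma\ge0$ we have $q\ge0$ on the hyperplane $\psi_a(0)=0$.

For $\sigma<0$ we apply Minkowski's inequality to the two negative terms of (\ref{q}) together. On the same hyperplane their sum is at most
$$
\Big(\sqrt{2.39\cdot0.227}+0.47\sqrt{2/(3\pi e)}\Big)^2\E\le0.76\,\E\le{\cal K}
$$
in absolute value. In both cases the index of $q$ is at most one.

\smallskip

{\bf 3}$^\circ$. Let $\theta>\frac\pi2$ and $m\ge\frac52z$. Then $\sigma>0$ and $\mu_F\le z\le0.142$. Put $Y=\tan\beta\int w_M\psi_a\,d\nu$. Then
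$$
\M_a\ge Y^2\cot\beta,\qquad\|\psi_a(0)-Y\|^2\le2\cdot0.227\tan\beta .
$$
By (\ref{pos}) and (\ref{RX}),
$$
\Big\langle\int|w_F|\,\|\psi_\ka(\nu)-Y\|^2d\nu\Big\rangle\le(0.475+0.6\sqrt z)^2+0.454z<\tfrac35 .
$$
Now (\ref{el}) with $\delta=\frac25$ gives $-\langle\F_\ka\rangle\le\frac52\mu_FY^2+\E\le m\M_a+{\cal K}$. There is no mode.

\subsection{Dependence on the Poisson ratio}\label{mon}

We show that the set of $\sigma$ for which a mode exists is an interval starting at $-1$. It is open by continuity of $Q_{\cR}$ in $\sigma$.

Put $l=b/a$ and $\tau=s/l$. Changing variables in (\ref{id}), we see that $q[f(a\,\cdot)]$ is a positive multiple of
$$
{\cal Q}[f]=\int_l^1\big(\tau^2\ka T^0_\ka+(2\tau\ka-1)T^1_\ka+\ka^{-2}\F_\ka\big)d\ka+(\tau-1)\M_1 .
$$
The forms under the integral and $\M_1$ do not depend on $\sigma$. The quantity $1/l$ increases with $\sigma$, and the derivative with respect to it is
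\begin{equation}\label{der}
{\cal Q}'=b^2H_l+2\widetilde m\int_l^1\ka(\tau T^0_\ka+T^1_\ka)\,d\ka+\widetilde m\M_1+\F_l,\qquad
\widetilde m=\frac{d\tau}{d(1/l)}=\frac{s(3-4s)}{2(1-s)} .
\end{equation}
By Subsection \ref{ex}, it suffices to prove ${\cal Q}'\ge0$ when $\sigma\ge-\frac23$ and $m\ge z$. For $\theta\le\frac\pi2$ all terms of (\ref{der}) are nonnegative, since $s<\frac34$. So let $\theta>\frac\pi2$ and $0<z\le m$. We proceed in four steps.

\smallskip

{\bf Step 1}. Put $\delta=1-\tau l^2=(1-s)/s$ and $\tau_1=\tau-1\ge0$. Integrating by parts and using Theorem \ref{kin}, we get
\begin{align*}
\int_l^1\ka(\tau T^0_\ka+T^1_\ka)\,d\ka&=\delta L_l+\tau_1L_1+\tau\int_l^1\ka(H_\ka-2L_\ka)\,d\ka\\
&\ge\tfrac78(\delta E_l+\tau_1E_1)-\tau\int_l^1\ka E_\ka\,d\ka .
\end{align*}
Let $x=\sqrt{(\xi^2+l^2)/(\xi^2+1)}\in[l,1]$. The symbol of the last form, divided by that of $E_l$, is
$$
\tfrac78(\delta+\tau_1x)-(\delta+\tau_1)\frac x{1+x}.
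$$
As $x>\frac17$, this increases in $\delta$ and $\tau_1$, and both of these decrease in $s$. It is bounded below by
$$
j(s)=\max\Big\{\tfrac38\delta,\ \tfrac78\delta-\big(\sqrt{\delta+\tau_1}-\sqrt{7\tau_1/8}\big)^2\Big\}.
$$
The function $\widetilde m$ also decreases in $s$. So for $s\in[s_-,s_+]$,
$$
{\cal Q}'\ge c_*E_l+\widetilde m(s_+)\M_1+\F_l,\qquad c_*=2s_--1+2\widetilde m(s_+)j(s_+).
$$

{\bf Step 2}. The substitution $x=\tanh u$ gives
\begin{align*}
d^2:=\|\psi_1(0)-\psi_l(0)\|_l^2&=\frac2\pi\int_0^1\big((1-(1-l^2)x^2)^{-1/2}-1\big)^2\frac{dx}{x^2}\\
&=\frac2\pi\Big(\sqrt{1-l^2}\,\log\frac{1+\sqrt{1-l^2}}l-2+2l\Big).
\end{align*}
This decreases in $s$. Let $Y=\tan\beta\int w_M\psi_1\,d\nu$ and $A^2=\int|w_F|\rho$. Since $E_1\le E_l$, (\ref{d1}) and (\ref{mass}) give $\|\psi_1(0)-Y\|_l\le0.72(1-2z)$. We now argue as in item 3$^\circ$, using (\ref{pos}) and then (\ref{el}) with the parameter $z/\widetilde m(s_+)$. It follows that ${\cal Q}'\ge0$ provided
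\begin{equation}\label{need}
\big(A+d\sqrt{\mu_F}\big)^2+0.52\,\mu_F(1-2z)^2\le c_*\big(1-z/\widetilde m(s_+)\big).
\end{equation}

{\bf Step 3}. The function $\mu_F=\cot\beta-I$ is concave in $p\in[1,2]$. Indeed, $\cot\frac\pi{2p}$ is concave and $\coth\frac{\pi\nu}{2p}$ is convex. By (\ref{zt}), its values at $p=\frac43,\frac75,\frac32,2$ are $0.12539$, $0.12903$, $0.12586$, $0$. A concave function lies below the extensions of its chords, and this gives $\mu_F\le0.133$.

Next, $\cosh\theta\nu-\cos2\theta\ge|\sin2\theta|\sinh\theta\nu$. Hence $|w_F|\le\nu/(2\sinh\theta\nu)$, and (\ref{d1}) gives $A^2\le0.28\,p^4/16$. By (\ref{zt}), the conditions $z\ge0.268$, $z\ge0.3028$, $z\ge0.3284$ imply $A\le0.2593$, $A\le0.2352$, $A\le0.2187$, respectively. Together with (\ref{wb}) this yields
$$
A\le A(z):=\min\{0.289,\ 0.5132-0.835z\}\qquad\mbox{for }z\le0.3526 .
$$
So (\ref{need}) follows from
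\begin{equation}\label{need2}
\big(A(z)+0.365\,d\big)^2+0.07(1-2z)^2\le c_*\big(1-z/\widetilde m(s_+)\big).
\end{equation}

{\bf Step 4}. We split the range of $s$ into six intervals. The table lists upper bounds $\bar z$ for $m(s_-)$, upper bounds for $d(s_-)$, and lower bounds for $\widetilde m(s_+)$ and $c_*$. The last two columns bound the two sides of (\ref{need2}) at $z=\bar z$.
$$
\begin{array}{c|cccc|cc}
[s_-,s_+]&\bar z&d&\widetilde m&c_*&\mbox{left}<&\mbox{right}>\\ \hline
{[0.5436,0.546]}&0.3526&0.503&0.4906&0.607&0.169&0.170\\
{[0.546,0.551]}&0.3434&0.487&0.4884&0.583&0.171&0.173\\
{[0.551,0.558]}&0.3239&0.455&0.4847&0.554&0.176&0.183\\
{[0.558,0.568]}&0.2956&0.416&0.4785&0.512&0.187&0.195\\
{[0.568,0.582]}&0.2532&0.368&0.4678&0.452&0.197&0.207\\
{[0.582,0.6181]}&0.1897&0.313&0.4269&0.361&0.190&0.200
\end{array}
$$
The left side of (\ref{need2}) has slope at least $-0.28$ in $z$ for $z<0.2685$, and at least $-0.93$ for larger $z$. The latter case occurs only in the first four rows. The right side has slope less than $-0.84$ in all rows, and less than $-1.06$ in the first four. So (\ref{need2}) holds for all $0<z\le\bar z$, and the claim of this subsection is proved.

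\section{Re-entrant wedges}\label{reent}

For $\theta=\pi$ we have $q={\cal K}\ge0$. Let $\theta>\pi$. Put $S=|\sin\theta|$, $y=-\cot\beta>0$, $Z_\ka=\psi_\ka(i\eta)$ and $\Delta(\nu)=0.72\nu^2+d_\eta$. By Theorem \ref{dist},
$$
|\psi_\ka(\nu)-Z_\ka|\le\Delta(\nu)\sqrt{E_\ka}.
$$
By (\ref{mass}),
\begin{equation}\label{m2}
\mu_M=t-y,\qquad\int w_F+\eta t=zy,\qquad\int w_M(\nu^2+\eta^2)=(2z-1-\eta^2)y .
\end{equation}
In particular, $z\ge(1+\eta^2)/2$. The value $\eta=\frac23$ corresponds to $\theta=\frac{3\pi}2$. There $w_F=0$, $z=\frac4{3\sqrt3}<0.77$ and $\mu_M=\frac2{\sqrt3}-1<0.155$. For $\eta\le\frac23$ we have $w_F\ge0$. For $\eta\ge\frac23$ we have $w_F\le0$ and $t\ge y\ge1$, and $w_M$ decreases in $\theta$.

\subsection{Bounds for the weights}

We use $\tanh\frac{\pi\nu}2\le\min\{\tanh\beta\nu,\,\frac{\pi\nu}2\}$, which also gives $\tanh\frac{\pi\nu}2\coth\beta\nu\le p\cosh\beta\nu$. Integration yields
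\begin{equation}\label{mom}
\begin{gathered}
\mu_M\le\frac{p^2S}2,\qquad\int w_M\nu^4\le\frac{8p^5S^2}{15\pi},\\
\mu_F\le\frac{p^3S|\cos\theta|}3,\qquad|w_F|\le\frac{S|\cos\theta|\,\nu}{\sinh\theta\nu}.
\end{gathered}
\end{equation}
The integrals of $\nu^j/\sinh\theta\nu$ for $j=1,3,5$ are $p^2/4$, $p^4/8$, $p^6/4$. Also $p\eta\le\frac12$ and $S\le\pi(1-\eta)/p$, whence $Sd_\eta^2\le2\eta^4$.

Let $R_M=\int w_M\Delta^2$ and $R_F=\int|w_F|\Delta^2$. By Minkowski's inequality,
$$
\sqrt{R_M}\le p\eta^2+0.297\,p^{5/2}S .
$$
For $\eta\le\frac23$ we replace $S$ by $1$ and use convexity in $\eta$ to get $R_M\le0.164$. Here $t/y\le1+p^2S/(2y)\le2$.

For $\eta\ge\frac23$ the right side is at most $\frac12+0.008(1-\eta)-\frac13(1-\eta)^2$. So $R_M\le0.251$, and here $t/y\le1.155$. In the same range $\mu_F\le0.05$ and
$$
\sqrt{R_F}\le\sqrt{2p^3/3}\,\eta^2+0.255\,p^3\le0.289\,\frac{1+\eta}2+0.255\,p^3\le0.321 ,
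$$
again by convexity. Thus $R_F\le0.104$.

\subsection{Nonnegativity of $q$}

{\bf 1}$^\circ$. Let $\sigma\le0$. By (\ref{el}) and (\ref{m2}),
$$
-\M_\ka\ge tZ_\ka^2-\big(\sqrt{\mu_M}|Z_\ka|+\sqrt{R_ME_\ka}\big)^2\ge-\frac ty\,R_ME_\ka .
$$
If $\eta\le\frac23$, then $\F_\ka\ge0$, and (\ref{W}) gives $q\ge(0.965-2.39\cdot0.328)\E\ge0$. If $\eta\ge\frac23$, the same argument gives
$$
\F_\ka\ge-\Big(1+\frac{\mu_F}{zy}\Big)R_FE_\ka\ge-0.112\,E_\ka .
$$
Therefore $q\ge(0.965-2.39\cdot0.29-2.31\cdot0.112)\E\ge0$.

\smallskip

{\bf 2}$^\circ$. Let $\sigma>0$ and $\eta\ge\frac25$. We have $\M_a\ge-tZ_a^2$ and $\F_\ka\ge\eta_*tZ_\ka^2-R_*E_\ka$. For $\eta\le\frac23$ we take $\eta_*=\eta$ and $R_*=0$. For $\eta>\frac23$, (\ref{el}) with $\delta=\frac13$ allows $\eta_*=\eta-0.15$ and $R_*=0.156$.

The partial fraction expansion of the tangent gives $t(1-\eta^2)\le\pi p\eta/2$. Hence, by (\ref{d3}) and (\ref{el}),
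$$
mtZ_a^2\le\eta_*t\langle Z_\ka^2\rangle+\frac{0.845\,p\eta}{1/m-1/\eta_*}\,\E .
$$
Recall that $1/m>2.83$. For $\frac25\le\eta\le\frac23$ the function $0.845p\eta+1/\eta$ decreases, and it is below $2.78$ at $\eta=\frac25$. So the fraction is less than $1$. For $\eta>\frac23$ the fraction is at most $0.48$, while $\langle R_*E_\ka\rangle\le0.43\,\E$. In both cases $q\ge0$.

\smallskip

{\bf 3}$^\circ$. Let $\sigma>0$ and $\eta\le\frac25$. Then $y\le\tan\frac\pi8$ and $\frac12\le z\le0.77$. The only negative term of (\ref{q}) is $-mtZ_a^2$. In the other terms of $\F_\ka$ and $\M_a$ we use $\psi^2\ge Z_a^2+2Z_a(\psi-Z_a)$. This gives
$$
q\ge\E+(z-m)yZ_a^2-2\Theta|Z_a|\sqrt\E,\qquad
\Theta=\frac{1.3\,zy}{\sqrt\pi}+\sqrt{2.7}\int w_F\Delta+m\sqrt2\int w_M\Delta .
$$
Here $d_\eta\le0.871\eta^2$. By (\ref{m2}), $\int w_M\Delta\le0.871(2z-1)y$. By (\ref{mom}),
$$
\int w_F\Delta\le S|\cos\theta|\,(0.09p^4+0.218p^2\eta^2)\le0.09\,S|\cos\theta| .
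$$
Since $S\le2y$, we have $S|\cos\theta|\le\sqrt{2S}\,|\cos\theta|\sqrt y\le0.878\sqrt y$. Altogether,
$$
\Theta/\sqrt y\le0.4721z+0.13+0.28(2z-1)\le\sqrt{z-0.353}.
$$
The last inequality holds at $z=\frac12$ and at $z=0.77$, and between them by concavity. So $\Theta^2\le(z-m)y$, and $q\ge0$.

\subsection{Proof of Theorem \ref{main}}

Item 1 has just been proved. For $\theta<\pi$, the existence of $\sigma_*$ is proved in Subsection \ref{mon}. Item 2 follows from Subsection \ref{ex}, (\ref{par}) and (\ref{zt}). Items 3 and 4 follow from Subsection \ref{un}, together with item 2 at $\theta=\frac\pi2$.\hfill$\square$

\section{Angles close to $\pi$. Proof of Theorem \ref{asy}}\label{flat}

Let $\omega^2=\cR^2(1-\zeta)$ with $0<\zeta=O(\alpha^2)$. Denote by $\mathfrak q^0$ the form (\ref{q0}) for the angle $\pi$. Its symbol is
$$
{\cal Z}(\xi)=(\xi^2+1)\sqrt{\xi^2+b^2}-\frac{(\xi^2+s)^2}{\sqrt{\xi^2+a^2}}
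=(1+\xi^2)^{3/2}\,{\cal R}\Big(\frac{\xi^2+\zeta}{1+\xi^2}\Big).
$$
Here ${\cal R}(\zeta)=b-s^2/a$ is the Rayleigh function. It is positive on $(0,1)$ and has simple zeros at $0$ and $1$. Hence ${\cal Z}$ is comparable to $(\xi^2+\zeta)/(1+\xi)$. Near the origin ${\cal Z}={\cal Z}_1(\xi^2+\zeta)(1+O(\xi^2+\zeta))$, where, with $a,b,s$ taken at $\omega=\cR$,
$$
{\cal Z}_1=b+\frac1{2b}-\frac{2s}a+\frac{s^2}{2a^3}=\frac{(1-s)^2(4s^3-s^2-2s+1)}{2bs^4}.
$$

By (\ref{H}) and integration by parts in $\ka$, the terms of (\ref{id}) containing $T^0$ and $T^1$ are combinations of $H_\ka$ and $L_\ka$ with bounded coefficients. The multipliers of $H_\ka$, $L_\ka$ and $N_a$ differ from their values at $\theta=\pi$ by factors $1+O(\alpha)$, uniformly in $\nu$. So the terms of (\ref{id}) without $\F$ and $\M$ add up to $(1+O(\alpha))\mathfrak q^0$.

In the remaining terms we write $\psi_\ka(\nu)=Z+(\psi_\ka(\nu)-Z)$ with $Z=\psi_a(0)$. The kernel of the difference is $O((1+\nu^2)\min\{\xi^2,\xi^{-1}\})$. Also $\int(1+\nu^4)(w_M+|w_F|)=O(\alpha)$. Therefore these terms equal
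$$
-gZ^2+2Z\ell+O(\alpha)\mathfrak q^0=-g(Z-\ell/g)^2+O(\alpha)\mathfrak q^0 .
$$
Here $\ell$ is a functional with kernel $O(\alpha\min\{\xi^2,\xi^{-1}\})$. By (\ref{mass}) and $z=\frac12+O(\alpha)$,
$$
g=\Big(\Big(1-\frac ba\Big)z-s+\frac ba\Big)\cot\beta=g_0\alpha+O(\alpha^2),\qquad g_0=\frac{(1-s^2)(2s-1)}{2s^2}.
$$

The kernel $h$ of $Z-\ell/g$ is $1+O(\xi^2)$ near zero and $O(1/\xi)$ at infinity. Since $C_0^\infty(\mathbb R_+)$ is dense in $H^{1/2}(\mathbb R_+)$,
$$
\sup_f\frac{(Z-\ell/g)^2}{\mathfrak q^0[f]}=\frac2\pi\int\frac{h^2}{\cal Z}\,d\xi=\frac1{{\cal Z}_1\sqrt\zeta}+O(1).
$$
Thus, for a suitable $C$, the form $\mathfrak q_\omega$ takes negative values at $\sqrt\zeta=g_0\alpha/{\cal Z}_1-C\alpha^2$ and is nonnegative at $\sqrt\zeta=g_0\alpha/{\cal Z}_1+C\alpha^2$. By Theorem \ref{face} the eigenvalue lies between the corresponding values of $\omega^2$. It remains to note that $(g_0/{\cal Z}_1)^2=\vartheta$ and $\alpha=\e+O(\e^3)$.\hfill$\square$

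\begin{Remark}\label{corr}
Our $\vartheta$ agrees with the coefficient of \cite{NNZ} at $\sigma=0$. At $\sigma=\frac14$ it is $0.072$, whereas the formulae of \cite{NNZ} give $0.204$. The difference appears to come from the transmission conditions there, in which the displacement is rotated with the two halves of the wedge but the traction is not. Rotating the traction doubles the term with $\sigma_{11}[u^R]$ in the numerator of their formula for $c_v^+$. This term vanishes when $\lambda=0$, and doubling it at $\sigma=\frac14$ gives our value.
\end{Remark}

\section{Conclusions}

The region of the $(\theta,\sigma)$-plane in which the symmetric mode exists is the region below a single graph $\sigma=\sigma_*(\theta)$. We found $\sigma_*$ for $\theta=\frac\pi2$ and for $\theta\ge\frac{5\pi}6$. For the other angles we have two-sided bounds but no closed formula. We expect $\sigma_*$ to be nondecreasing on $(\frac\pi2,\pi)$, so that each material with $\sigma>0$ has a single critical angle, but we have not proved this. Waves with velocity $\cR$ or higher are not considered here.

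\end{document}
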